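\documentclass{amsart}

\usepackage{amssymb}
\usepackage[a4paper,left=2.25cm,right=2.25cm,top=3cm,bottom=3cm]{geometry}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\pf}{\mathop{\rm Pf}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\check{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\title[Refined Cauchy/Littlewood identities by residues]
{Refined Cauchy/Littlewood identities and six-vertex model partition functions: a proof by residues}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Hall--Littlewood polynomials, Cauchy and Littlewood identities, orthogonality, six-vertex model}

\begin{document}

\begin{abstract}
We give a short, uniform proof of the five Cauchy and Littlewood identities of Wheeler and Zinn-Justin, which
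equate sums over Hall--Littlewood polynomials of types $A$ and $BC$ with partition functions of the six-vertex
model. We expand each partition function in the Hall--Littlewood basis, computing the coefficients by
orthogonality and the residue theorem. The method works because the factor in Korepin's recursion cancels
against the orthogonality weight. No bosonic model, $F$ basis or interpolation argument is needed.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{wzj}, Wheeler and Zinn-Justin proved five identities, each equating an infinite sum over
Hall--Littlewood polynomials with a partition function of the six-vertex model. The third settled a conjecture
of Betea and Wheeler \cite{bw}, and the last two were new. Their proof realizes the sums in a model of deformed
bosons on a semi-infinite lattice. It requires double-row transfer matrices, a long computation in the $F$ basis
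to identify the matrix elements of these with the $BC_n$ polynomials, and Lagrange interpolation to evaluate the
determinants and the Pfaffian. Here we prove all five identities, with all their parameters, without these
tools.

We never evaluate a sum. We start from the right hand side $F$ and find its coefficients in three steps:

{\bf 1.} Write the coefficient of the Hall--Littlewood polynomial indexed by $\lambda$ as the integral of
$F/(y^{\lambda}c(y))$ over the unit torus, where $c$ is the product that is symmetrized in the definition of
the polynomials;

{\bf 2.} Push the contour of $y_1$ to infinity. The residues of $F$ are given by a recursion of Korepin type.
They contain exactly the part of $c(y)$ that depends on $y_1$, which therefore cancels;

{\bf 3.} Read off a recurrence for the coefficients. For a Cauchy identity it is the defining recurrence of
the Hall--Littlewood polynomials. For a Littlewood identity it reduces to a finite geometric sum.

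The ingredients are classical. The orthogonality is Macdonald's \cite{mac,mac2}; see \cite{ven} for the
$BC_n$ polynomials used here. The symmetry and freezing arguments go back to Korepin \cite{kor}, Izergin
\cite{ize}, Tsuchiya \cite{tsu} and Kuperberg \cite{kup}, and the recursions that we check are listed in
\cite{wzj} in another normalization. Coefficients in Cauchy and Littlewood identities have been computed as
integrals by Borodin and Petrov \cite{bp} and by Rains and Warnaar \cite{rw}. The end of our proof of Theorem
\ref{thm:L} is close to Venkateswaran's evaluation of vanishing integrals one variable at a time \cite{ven2}.
Our contribution is to apply the cancellation in step {\bf 2} to these five partition functions. We use no
result of \cite{wzj}, and we prove the classical facts that we need.

Throughout, $\bar{x}=1/x$. A partition $\lambda$ has as many parts as the polynomial that it indexes has
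variables, zero parts being allowed, and $m_i=m_i(\lambda)$ is the multiplicity of $i\geq0$. Put
\[
\beta_{\lambda}(u)=\prod_{j=1}^{m_0}(1-ut^j)\prod_{i\geq1}\prod_{j=1}^{m_i}(1-t^j),
\qquad
\beta^{\rm ev}_{\lambda}(u)=\prod_{j=1}^{m_0/2}(1-ut^{2j-1})\prod_{i\geq1}\prod_{j=1}^{m_i/2}(1-t^{2j-1}),
\]
with $\beta^{\rm ev}_{\lambda}(u)=0$ unless every $m_i$ is even, and
\[
a(w)=\frac{1-tw}{1-w},
\qquad
\phi(w)=\frac{1-ut+(u-1)tw}{(1-w)(1-tw)}=\sum_{k\geq0}(1-ut^{k+1})w^k,
\qquad
\Delta(x)=\prod_{i<j}(x_i-x_j).
\]

Section \ref{sec:model} defines the lattice partition functions, and is needed only for the last two
identities. Section \ref{sec:HL} defines the polynomials $P_{\lambda}$ (type $A$) and $K_{\lambda}$ (type $BC$)
and carries out steps {\bf 1}--{\bf 3} for both types at once. Each later section checks three properties of
one right hand side. We number the identities as in \cite{wzj}.

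In Sections \ref{sec:DW} and \ref{sec:OS} we obtain the refined Cauchy and Littlewood identities
\begin{align}
\label{1}
\sum_{\lambda}\beta_{\lambda}(u)P_{\lambda}(x_1,\dots,x_n)P_{\lambda}(y_1,\dots,y_n)
&=\Z_{\rm DW}:=
\frac{\prod_{i,j=1}^{n}(1-tx_iy_j)}{\Delta(x)\Delta(y)}\det_{1\leq i,j\leq n}\big[\phi(x_iy_j)\big],
\\
\label{2}
\sum_{\lambda}\beta^{\rm ev}_{\lambda}(u)P_{\lambda}(x_1,\dots,x_{2n})
&=\Z_{\rm OS}:=
\frac{\prod_{i<j}(1-tx_ix_j)}{\Delta(x)}\pf_{1\leq i<j\leq2n}\big[(x_i-x_j)\phi(x_ix_j)\big].
\end{align}
The first is due to Warnaar \cite{war}, building on the difference operators of Kirillov and Noumi \cite{kn}.
The second was first proved in \cite{bwzj}, and extended to Macdonald polynomials by Rains \cite{rai}. Both
have spin analogues, due to Petrov \cite{pet} and Gavrilova \cite{gav}. Further spin Littlewood identities were
recently proved by recurrences and interpolation \cite{fg} and by reflection equations \cite{gk}.

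In Section \ref{sec:U} we obtain the reflecting Cauchy identity conjectured in \cite{bw},
\begin{multline}
\label{3}
\sum_{\lambda}\beta_{\lambda}(1)K_{\lambda}(x_1,\dots,x_n)P_{\lambda}(y_1,\dots,y_n)
=\Z_{\rm U}:=
\frac{\prod_{i,j=1}^{n}(1-tx_iy_j)(1-t\bar{x}_iy_j)}
{\Delta(x)\Delta(y)\prod_{i<j}(1-\bar{x}_i\bar{x}_j)(1-ty_iy_j)}
\\
\times
\det_{1\leq i,j\leq n}
\left[\frac{1-t}{(1-x_iy_j)(1-\bar{x}_iy_j)(1-tx_iy_j)(1-t\bar{x}_iy_j)}\right].
\end{multline}
Sections \ref{sec:UU} and \ref{sec:UO} treat the doubly reflecting Cauchy identity and the reflecting
Littlewood identity,
\begin{align}
\label{4}
\sum_{\lambda}z^{|\lambda|}\beta_{\lambda}(1)K_{\lambda}(x_1,\dots,x_n)K_{\lambda}(y_1,\dots,y_n)
&=\Z_{\rm UU}:=\frac{Z_{\square}}{z^n\prod_{i=1}^{n}(x_i-t\bar{x}_i)(\bar{y}_i-ty_i)},
\\
\label{5}
\sum_{\lambda}z^{|\lambda|/2}\beta^{\rm ev}_{\lambda}(1)K_{\lambda}(x_1,\dots,x_{2n})
&=\Z_{\rm UO}:=\frac{Z_{\triangle}}{z^n\prod_{i=1}^{2n}(x_i-t\bar{x}_i)},
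\end{align}
where $Z_{\square}$ and $Z_{\triangle}$ are the partition functions of Figure \ref{fig}. We know of no earlier
proof of \eqref{3}--\eqref{5} other than that of \cite{wzj}. The lattice path formula for $K_{\lambda}$, on
which that proof rests, is neither used nor reproved here. Two short appendices verify the local relations of
the six-vertex model and the orthogonality.

The identities are equalities of power series: in the variables of $P_{\lambda}$ for \eqref{1}--\eqref{3}, and
in $z$ for \eqref{4} and \eqref{5}. Every coefficient is rational in $t$, so we may and do assume $0<t<1$.

\section{Six-vertex model with U-turn boundaries}
\label{sec:model}

\subsection{Weights and local relations}

Each edge is empty ($\circ$) or occupied ($\bullet$). Where a row with parameter $p$ meets a column with
parameter $q$, the non-zero weights are as follows, with $w=p/q$:
\[
\begin{array}{c|cccccc}
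\text{left, bottom} & \circ\,\circ & \bullet\,\bullet & \circ\,\bullet & \bullet\,\circ
& \circ\,\bullet & \bullet\,\circ \\
\text{top, right} & \circ\,\circ & \bullet\,\bullet & \bullet\,\circ & \circ\,\bullet
& \circ\,\bullet & \bullet\,\circ \\[2pt]
\hline
\rule{0pt}{13pt}\text{weight} & a(w) & a(w) & t & 1 & \frac{(1-t)w}{1-w} & \frac{1-t}{1-w}
\end{array}
\]
Let $V$ have basis $\circ,\bullet$, and let $\R(w)$ be the matrix on $V\otimes V$ with these weights as its
entries $\bra{\text{left, bottom}}\R(w)\ket{\text{top, right}}$. A U-turn joins two neighbouring lines, read
from top to bottom or from left to right. It has weight $1$ on $\circ\bullet$, weight $-t$ on $\bullet\circ$,
and weight $0$ otherwise. It is thus the covector $\bra{U}=\bra{{\circ}{\bullet}}-t\bra{{\bullet}{\circ}}$.

Write $\R_i$ for $\R$ acting in the tensor factors $i$ and $i+1$, and $\sigma$ for the operator on $V\otimes V$
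that flips the second state. We need the Yang--Baxter equation and three boundary relations, all checked in
Appendix \ref{app:local}:
\begin{align}
\label{yb}
\R_1(v)\R_2(vw)\R_1(w)&=\R_2(w)\R_1(vw)\R_2(v),
\\
\label{flip}
\R(v)\,\sigma\R(w)\sigma&=\sigma\R(w)\sigma\,\R(v),
\\
\label{fish}
\bra{U}\R(w)&=-a(\bar{w})\bra{U},
\\
\label{refl}
\bra{U}^{\otimes2}\R_2(v)\R_1(w)&=\bra{U}^{\otimes2}\R_2(v)\R_3(w).
\end{align}

\subsection{Square and triangular domains}

The {\it square} has rows $p_1,\dots,p_N$ from top to bottom and columns $q_1,\dots,q_N$ from left to right.
Its top boundary is empty and its right boundary is occupied. We obtain $Z_{\square}$ by taking $N=2n$,
\[
p=(zx_1,z\bar{x}_1,\dots,zx_n,z\bar{x}_n),\qquad q=(\bar{y}_n,y_n,\dots,\bar{y}_1,y_1),
\]
and joining consecutive pairs of lines by U-turns on the left and at the bottom.

The {\it triangle} has rows $p_1,\dots,p_N$ from top to bottom. Row $i$ crosses columns $N,N-1,\dots,i+1$ in
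this order, and then turns upward to become column $i$, with parameter $\bar{p}_i$. The state flips at the
turn, with weight $1$, and the top boundary is empty. The vertex $(i,j)$ in row $i$ and column $j>i$ has
$w=p_ip_j$. We obtain $Z_{\triangle}$ by taking $N=4n$,
\[
p=\sqrt{z}\,(x_1,\bar{x}_1,\dots,x_{2n},\bar{x}_{2n}),
\]
and joining consecutive pairs of rows by U-turns on the left. These are the domains and weights of \cite{wzj}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65]
\foreach \k in {1,2,3,4}{
  \draw (0.3,\k) -- (4.8,\k); \draw (\k,0.3) -- (\k,4.8);
  \fill (4.8,\k) circle (0.1); \filldraw[fill=white] (\k,4.8) circle (0.1);
}
\draw (0.3,4) arc (90:270:0.5); \draw (0.3,2) arc (90:270:0.5);
\draw (1,0.3) arc (180:360:0.5); \draw (3,0.3) arc (180:360:0.5);
\node at (-0.8,4) {$zx_1$}; \node at (-0.8,3) {$z\bar{x}_1$};
\node at (-0.8,2) {$zx_2$}; \node at (-0.8,1) {$z\bar{x}_2$};
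\node at (1,5.4) {$\bar{y}_2$}; \node at (2,5.4) {$y_2$};
\node at (3,5.4) {$\bar{y}_1$}; \node at (4,5.4) {$y_1$};
\begin{scope}[xshift=10cm]
\foreach \k in {1,2,3,4}{
  \draw (0.3,\k) -- (\k,\k) -- (\k,4.8);
  \node at (\k,\k) {$\times$}; \filldraw[fill=white] (\k,4.8) circle (0.1);
}
\draw (0.3,4) arc (90:270:0.5); \draw (0.3,2) arc (90:270:0.5);
\node at (-0.7,4) {$p_1$}; \node at (-0.7,3) {$p_2$};
\node at (-0.7,2) {$p_3$}; \node at (-0.7,1) {$p_4$};
\node at (1,5.4) {$\bar{p}_4$}; \node at (2,5.4) {$\bar{p}_3$};
\node at (3,5.4) {$\bar{p}_2$}; \node at (4,5.4) {$\bar{p}_1$};
\end{scope}
\end{tikzpicture}
\caption{$Z_{\square}$ for $n=2$ and $Z_{\triangle}$ for $n=1$. A cross flips the state.}
\label{fig}
\end{figure}

\subsection{Hyperoctahedral symmetry}

\begin{lem}
\label{lem:sym}
The functions $\Z_{\rm UU}$ and $\Z_{\rm UO}$ are invariant under permutations and inversions of the $x_i$,
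and $\Z_{\rm UU}$ also under those of the $y_i$. The factors $x_i-t\bar{x}_i$ and $\bar{y}_i-ty_i$ in
\eqref{4} and \eqref{5} create no poles.
\end{lem}

\begin{proof}
Remove the U-turns on the left of either domain, and let $\Psi(p)\in V^{\otimes N}$ be the vector of partition
functions indexed by the states on the left boundary. Then
\begin{equation}
\label{exch}
\R_i(p_i/p_{i+1})\Psi(\dots,p_{i+1},p_i,\dots)=a(p_i/p_{i+1})\Psi(\dots,p_i,p_{i+1},\dots).
\end{equation}
Indeed, \eqref{yb} moves the extra crossing to the right along rows $i$ and $i+1$. In the square it reaches
the right boundary. In the triangle it passes the two turns by \eqref{flip}, and then moves up to the top
boundary. Either way it meets two equal states and contributes $a(p_i/p_{i+1})$. The same argument gives
\eqref{exch} for the bottom boundary of the square, as a function of $q$.

For any $\Psi$ satisfying \eqref{exch}, put
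$f(x)=\bra{U}^{\otimes m}\Psi(\kappa x_1,\kappa\bar{x}_1,\dots,\kappa x_m,\kappa\bar{x}_m)$.
Apply \eqref{exch} to the $i$th pair of arguments and use \eqref{fish}. This gives
$-a(\bar{x}_i^2)f(\dots,\bar{x}_i,\dots)=a(x_i^2)f(x)$, which says that $f/(x_i-t\bar{x}_i)$ is invariant under
$x_i\mapsto\bar{x}_i$. Next take two adjacent pairs, which we label $1,2$, and suppress $\kappa$ and the other
arguments. Using \eqref{exch} twice in each line,
\begin{align*}
a(\bar{x}_1\bar{x}_2)a(x_1/x_2)\Psi(x_1,\bar{x}_1,x_2,\bar{x}_2)
&=\R_2(\bar{x}_1\bar{x}_2)\R_1(x_1/x_2)\Psi(x_2,x_1,\bar{x}_1,\bar{x}_2),
\\
a(\bar{x}_1\bar{x}_2)a(x_1/x_2)\Psi(x_2,\bar{x}_2,x_1,\bar{x}_1)
&=\R_2(\bar{x}_1\bar{x}_2)\R_3(x_1/x_2)\Psi(x_2,x_1,\bar{x}_1,\bar{x}_2).
\end{align*}
By \eqref{refl}, $f$ is symmetric. This proves the invariance. Finally, a pole along $x_i^2=t$ would give a
pole along $x_i^2=1/t$ by inversion, and there is none there. The same applies to $y_i$.
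\end{proof}

\section{Hall--Littlewood polynomials}
\label{sec:HL}

\subsection{Sum over the Weyl group}

We assign a type, $A$ or $BC$, to each alphabet $x=(x_1,\dots,x_n)$, and use the following notation.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 & \text{type } A & \text{type } BC \\ \hline
W & \text{permutations} & \text{permutations and inversions} \\
\Lambda(x) & W\text{-invariant polynomials} & W\text{-invariant Laurent polynomials} \\
O(x) & \{x_1,\dots,x_n\} & \{x_1,\bar{x}_1,\dots,x_n,\bar{x}_n\} \\
h(\xi;x) & \prod_{\eta\in O(x)}a(\eta/\xi) & (1-\bar{\xi}^2)^{-1}\prod_{\eta\in O(x)}a(\eta/\xi)
\end{array}
\]
The Hall--Littlewood polynomials are defined by
\begin{equation}
\label{def}
H_{\lambda}(x)=\frac{(1-t)^n}{\beta_{\lambda}(1)}\sum_{\omega\in W}\omega\big(x^{\lambda}c(x)\big),
\qquad
c(x)=\prod_{i=1}^{n}h(x_i;x_{i+1},\dots,x_n).
\end{equation}
In type $A$ this is $P_{\lambda}$ \cite[Chapter III]{mac}, which is homogeneous of degree $|\lambda|$. In type
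$BC$ it is the polynomial $K_{\lambda}$ of \eqref{3}--\eqref{5}, that is, the polynomial of \cite{ven} with
its boundary parameters set to zero.

For $\xi=x_k^{\pm1}$, let $x\setminus\xi$ be the alphabet $x$ with $x_k$ deleted. Grouping the terms of
\eqref{def} according to $\xi=\omega(x_1)$ gives, with $\mu=(\lambda_2,\dots,\lambda_n)$,
\begin{equation}
\label{rec}
\beta_{\lambda}(u)H_{\lambda}(x)
=(1-t)\sum_{\xi\in O(x)}\xi^{\lambda_1}\,h(\xi;x\setminus\xi)\,\beta_{\mu}(u)H_{\mu}(x\setminus\xi)
\end{equation}
for $u=1$. Since $\beta_{\lambda}(u)/\beta_{\lambda}(1)$ depends only on $m_0$, equation \eqref{rec} holds for
every $u$ when $\lambda_1>0$.

\subsection{Coefficients as integrals}

Let $\T$ be the unit circle. All integrals are with respect to the Haar probability measure. The next lemma is
the classical orthogonality; it is proved in Appendix \ref{app:orth}.

\begin{lem}
\label{lem:coef}
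The $H_{\lambda}$ form a basis of $\Lambda(x)$, with $H_{(0,\dots,0)}=1$. The coefficient of $H_{\lambda}$ in
$f\in\Lambda(x)$ is
\begin{equation}
\label{coef}
\langle f\rangle_{\lambda}=\int_{\T^n}\frac{f(x)}{x^{\lambda}c(x)}.
\end{equation}
\end{lem}

The functions that we expand are Laurent series in $z$ with coefficients in $\Lambda$, converging uniformly on
the torus for small $z>0$. Applying the lemma to each power of $z$ shows that \eqref{coef} gives their
coefficients as well.

We use the residue theorem in the following form. Let $g$ be rational, with $g(\infty)=0$, and suppose that its
poles in $|w|\geq1$ are simple and lie among distinct points $r$ with $|r|>1$. Then
\begin{equation}
\label{res}
\int_{\T}g=\sum_{r}\big[(1-w/r)\,g(w)\big]_{w=r}.
\end{equation}
Note that $1/h(w;x)$ is holomorphic in $1\leq|w|\leq\infty$ when $x$ lies on the torus, because $0<t<1$.

\subsection{Expansions of Cauchy type}

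\begin{thm}
\label{thm:C}
Fix a type for $x$, a type for $y$, and a value of $u$. Let $F_0=1$, and suppose that for all $n\geq1$ the
functions $F_n(x_1,\dots,x_n;y_1,\dots,y_n)$ have the following properties:
\begin{enumerate}[label=\bf\arabic*.]
\item $F_n\prod_{\xi\in O(x),\,\eta\in O(y)}(1-z\xi\eta)$ lies in $\Lambda(x)\otimes\Lambda(y)$, with
coefficients rational in $z$.
\item At $zx_1y_1=1$,
\[
(1-zx_1y_1)F_n=(1-t)\,h(x_1;x_2,\dots,x_n)\,h(y_1;y_2,\dots,y_n)\,F_{n-1}(x_2,\dots,x_n;y_2,\dots,y_n).
\]
\item Either {\rm (a)} $u=1$ and $F_n\to0$ as $y_1\to\infty$; or {\rm (b)} $y$ has type $A$, $F_n$ is bounded
as $y_1\to\infty$, and $F_n(x;0)=\prod_{j=1}^{n}(1-ut^j)$.
\end{enumerate}
Then $F_n=\sum_{\lambda}z^{|\lambda|}\beta_{\lambda}(u)H_{\lambda}(x)H_{\lambda}(y)$.
\end{thm}

\begin{proof}
Take $x$ generic on the torus and $z>0$ small, and let $f_{\lambda}(x)$ be the coefficient of $H_{\lambda}(y)$
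in $F_n$. We show by induction on $n$ that $f_{\lambda}=z^{|\lambda|}\beta_{\lambda}(u)H_{\lambda}(x)$. In case
(b) with $\lambda_1=0$ this holds because $f_{\lambda}=F_n(x;0)$.

In all other cases, integrate first over $y_1$ in \eqref{coef}. The part of the integrand that depends on $y_1$
is $y_1^{-\lambda_1}F_n/h(y_1;y_2,\dots,y_n)$. It vanishes at infinity by property {\bf 3}. By property
{\bf 1}, its poles in $|y_1|\geq1$ are simple and lie at $y_1=1/(z\xi)$, $\xi\in O(x)$. Property {\bf 2} and
the $W$-invariance in $x$ give the residue at each of them, and the factor $h(y_1;y_2,\dots,y_n)$ cancels. By
\eqref{res}, the integral over $y_1$ is
\[
(1-t)\sum_{\xi\in O(x)}(z\xi)^{\lambda_1}h(\xi;x\setminus\xi)\,F_{n-1}(x\setminus\xi;y_2,\dots,y_n).
\]
The remaining integrations replace $F_{n-1}$ by $f_{(\lambda_2,\dots,\lambda_n)}(x\setminus\xi)$. Comparison
with \eqref{rec} completes the induction.
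\end{proof}

\subsection{Expansions of Littlewood type}

\begin{thm}
\label{thm:L}
Fix a type for $x$ and a value of $u$. Let $G_0=1$, and suppose that for all $n\geq1$ the functions
$G_n(x_1,\dots,x_{2n})$ have the following properties:
\begin{enumerate}[label=\bf\arabic*.]
\item $G_n\prod_{i<j}\prod_{\xi\in O(x_i),\,\eta\in O(x_j)}(1-z\xi\eta)$ lies in $\Lambda(x)$, with
coefficients rational in $z$.
\item At $zx_1x_2=1$,
\[
(1-zx_1x_2)G_n=(1-t)\,\frac{h(x_1;x_2,\dots,x_{2n})\,h(x_2;x_3,\dots,x_{2n})}{a(x_2/x_1)}\,
G_{n-1}(x_3,\dots,x_{2n}).
\]
\item Either {\rm (a)} $u=1$ and $G_n\to0$ as $x_1\to\infty$; or {\rm (b)} $x$ has type $A$, $G_n$ is bounded
as $x_1\to\infty$, and $G_n(0)=\prod_{j=1}^{n}(1-ut^{2j-1})$.
\end{enumerate}
Then $G_n=\sum_{\lambda}z^{|\lambda|/2}\beta^{\rm ev}_{\lambda}(u)H_{\lambda}(x)$.
\end{thm}

\begin{proof}
Let $g_{\lambda}$ be the coefficient of $H_{\lambda}$ in $G_n$. In case (b) with $\lambda_1=0$ it is $G_n(0)$,
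as required. In all other cases, fix $x'=(x_2,\dots,x_{2n})$ generic on the torus and integrate over $x_1$ as
before. The poles are at $x_1=1/(z\xi)$ with $\xi=x_k^{\pm1}\in O(x')$, and $h(x_1;x')$ cancels. Write
$x''=x'\setminus\xi$, and let $\nu$ be $\lambda$ with $\lambda_1$ and $\lambda_k$ deleted. Since
$h(\xi;x'')=c(\xi,x'')/c(x'')$, we get
\begin{equation}
\label{lit}
g_{\lambda}=(1-t)\sum_{\xi\in O(x')}\int_{\T^{2n-1}}
\left\{\frac{(z\xi)^{\lambda_1}x_k^{-\lambda_k}}{a(z\xi^2)}\,\frac{c(\xi,x'')}{c(x')}\right\}
\frac{G_{n-1}(x'')}{(x'')^{\nu}c(x'')}.
\end{equation}
Put $\rho(w)=a(\bar{w})/a(w)=(t-w)/(1-tw)$. Cancelling common factors in the definition of $c$ gives
\[
\frac{c(\xi,x'')}{c(x')}=\prod_{1<j<k}\rho(\xi/x_j)\times
\begin{cases}
1, & \xi=x_k,\\
-\xi^2\prod_{j>k}\rho(\xi x_j)\rho(\xi/x_j), & \xi=\bar{x}_k.
\end{cases}
\]
As $\lambda_1\geq\lambda_k\geq0$, the expression in braces is holomorphic in $|\xi|\leq1$. Its integral over
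$x_k$ is therefore its value at $\xi=0$. This value is $z^{\lambda_1}t^{k-2}$ if $\xi=x_k$ and
$\lambda_k=\lambda_1$, and is zero otherwise. So if $\lambda_1$ has multiplicity $m$, then \eqref{lit} becomes
\[
g_{\lambda}=z^{\lambda_1}(1-t)\sum_{k=2}^{m}t^{k-2}\,g_{(\lambda_3,\dots,\lambda_{2n})}
=z^{\lambda_1}(1-t^{m-1})\,g_{(\lambda_3,\dots,\lambda_{2n})}.
\]
The numbers $z^{|\lambda|/2}\beta^{\rm ev}_{\lambda}(u)$ satisfy the same recurrence when $\lambda_1>0$ or
$u=1$. The theorem follows by induction on $n$.
\end{proof}

To apply these theorems to \eqref{1} and \eqref{3} we replace $y$ by $zy$, and for \eqref{2} we replace $x$ by
$\sqrt{z}\,x$ (note that $\Z_{\rm OS}$ is unchanged by $x\mapsto-x$). In type $A$ the function $h$ is
homogeneous of degree zero, so in these three cases it suffices to check properties {\bf 1}--{\bf 3} at $z=1$.

\section{Refined Cauchy identity}
\label{sec:DW}

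\begin{thm}
Identity \eqref{1} holds for all $n$ and $u$.
\end{thm}

\begin{proof}
We apply Theorem \ref{thm:C}(b), with both alphabets of type $A$.

{\bf 1.} Multiplied by $\prod_{i,j}(1-x_iy_j)(1-tx_iy_j)$, the determinant is a polynomial, antisymmetric in $x$
and in $y$. It is therefore divisible by $\Delta(x)\Delta(y)$, with symmetric quotient.

{\bf 2.} Only the $(1,1)$ entry is singular at $x_1y_1=1$, and $(1-w)(1-tw)\phi(w)=1-t$ at $w=1$. Hence
$(1-x_1y_1)\Z_{\rm DW}$ becomes $1-t$ times the function of size $n-1$, times
\[
\prod_{j>1}\frac{(1-tx_jy_1)(1-tx_1y_j)}{(x_1-x_j)(y_1-y_j)}=\prod_{j>1}a(x_j/x_1)\,a(y_j/y_1).
\]

{\bf 3.} As $y_1\to\infty$, the prefactor is $O(y_1)$ and the first column is $O(1/y_1)$. If $f(y)$ is an
antisymmetric power series, the value of $f/\Delta(y)$ at $y=0$ is the coefficient of
$y_1^{n-1}y_2^{n-2}\cdots y_n^0$ in $f$. For the determinant this coefficient is
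$\det[(1-ut^{n-j+1})x_i^{n-j}]=\Delta(x)\prod_{j=1}^{n}(1-ut^j)$.
\end{proof}

\section{Refined Littlewood identity}
\label{sec:OS}

\begin{thm}
Identity \eqref{2} holds for all $n$ and $u$.
\end{thm}

\begin{proof}
We apply Theorem \ref{thm:L}(b) in type $A$.

{\bf 1.} Multiplied by $\prod_{i<j}(1-x_ix_j)(1-tx_ix_j)$, the Pfaffian is an antisymmetric polynomial.

{\bf 2.} Only the $(1,2)$ entry is singular at $x_1x_2=1$. Hence $(1-x_1x_2)\Z_{\rm OS}$ becomes $1-t$ times
the function of $x_3,\dots,x_{2n}$, times
\[
\prod_{j>2}\frac{(1-tx_2x_j)(1-tx_1x_j)}{(x_1-x_j)(x_2-x_j)}=\prod_{j>2}a(x_j/x_1)\,a(x_j/x_2).
\]

{\bf 3.} The prefactor and all entries are bounded as $x_1\to\infty$. The value at $x=0$ is the coefficient of
$x_1^{2n-1}x_2^{2n-2}\cdots x_{2n}^0$ in the Pfaffian. For $k>l$, the coefficient of $x_i^kx_j^l$ in
$(x_i-x_j)\phi(x_ix_j)$ is $1-ut^k$ if $k=l+1$, and zero otherwise. So only the matching
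$\{1,2\},\{3,4\},\dots$ contributes, and it gives $\prod_{j=1}^{n}(1-ut^{2j-1})$.
\end{proof}

\section{Reflecting Cauchy identity}
\label{sec:U}

\begin{thm}
Identity \eqref{3} holds for all $n$.
\end{thm}

\begin{proof}
We apply Theorem \ref{thm:C}(a), with $x$ of type $BC$ and $y$ of type $A$.

{\bf 1.} Put $X_i=x_i+\bar{x}_i$ and $D(X,y)=(1-Xy+y^2)(1-tXy+t^2y^2)$. Then
\[
\Z_{\rm U}\prod_{i,j}(1-x_iy_j)(1-\bar{x}_iy_j)
=\frac{\prod_{i,j}D(X_i,y_j)\,\det\big[(1-t)/D(X_i,y_j)\big]}{\Delta(X)\Delta(y)\prod_{i<j}(1-ty_iy_j)}.
\]
The numerator is a polynomial, antisymmetric in $X$ and in $y$. It also vanishes when $ty_iy_j=1$ with
$i\neq j$, because $D(X,1/(ty))=D(X,y)/(t^2y^4)$ makes two columns proportional. So the quotient is a
polynomial, symmetric in $X$ and in $y$.

{\bf 2.} Only the $(1,1)$ entry is singular at $x_1y_1=1$. Hence $(1-x_1y_1)\Z_{\rm U}$ becomes $1-t$ times the
function of size $n-1$, times
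\[
\frac{1}{1-\bar{x}_1y_1}\prod_{j>1}
\frac{(1-tx_jy_1)(1-t\bar{x}_jy_1)(1-tx_1y_j)(1-t\bar{x}_1y_j)}
{(x_1-x_j)(1-\bar{x}_1\bar{x}_j)(y_1-y_j)(1-ty_1y_j)}
=\frac{1}{1-\bar{x}_1^2}\prod_{j>1}a(x_j/x_1)\,a(\bar{x}_j/x_1)\,a(y_j/y_1).
\]

{\bf 3.} As $y_1\to\infty$, the prefactor is $O(y_1^2)$ and the first column is $O(y_1^{-4})$.
\end{proof}

\section{Doubly reflecting Cauchy identity}
\label{sec:UU}

From now on all alphabets have type $BC$. For $p=\kappa\,(x_1,\bar{x}_1,x_2,\bar{x}_2,\dots)$, the definition
of $h$ gives
\begin{equation}
\label{row}
\prod_{k\geq2}a(p_k/p_1)=\bar{x}_1(x_1-t\bar{x}_1)\,h(x_1;x_2,\dots).
\end{equation}
We also use two consequences of the table of weights, for a stretch of a row whose top edges are all empty.
\begin{enumerate}[label=(\roman*)]
\item If its right end is empty, then all its edges are empty, and each vertex has weight $a(w)$.
\item If its left end is occupied, then all its horizontal edges are occupied, its bottom edges are empty, and
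each vertex has weight $1$.
\end{enumerate}

\begin{thm}
Identity \eqref{4} holds for all $n$.
\end{thm}

\begin{proof}
We apply Theorem \ref{thm:C}(a). The denominators of the vertex weights are the factors
$1-zx_i^{\pm1}y_j^{\pm1}$, each occurring once, so property {\bf 1} follows from Lemma \ref{lem:sym}. The
weights are bounded as $y_1\to\infty$ while $\bar{y}_1-ty_1$ tends to infinity, which gives property {\bf 3}.

For property {\bf 2}, Lemma \ref{lem:sym} lets us invert every $y_i$. The columns become
$(y_n,\bar{y}_n,\dots,y_1,\bar{y}_1)$, and the normalizing factors become $y_i-t\bar{y}_i$. Only the top right
vertex is singular at $zx_1y_1=1$. To contribute to the pole it must have weight $(1-t)w/(1-w)$, with its left
edge empty and its bottom edge occupied. By (i), the rest of the first row is empty. Likewise the rest of the
last column is fully occupied, with weights $a(w)$.

The two U-turns attached to these lines have weight $1$. They make the second row start occupied and the
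penultimate column start empty. Both of these lines then keep their states, and their remaining vertices have
weight $1$: for the row this is (ii), and for the column it holds because all its right edges are occupied.
What is left is the square of size $2n-2$.

By \eqref{row}, the factors $a(w)$ from the last column and the first row multiply to
\[
\bar{x}_1(x_1-t\bar{x}_1)\,h(x_1;x_2,\dots,x_n)\cdot\bar{y}_1(y_1-t\bar{y}_1)\,h(y_1;y_2,\dots,y_n).
\]
Since $\bar{x}_1\bar{y}_1=z$, dividing by the normalization in \eqref{4} gives property {\bf 2}.
\end{proof}

\section{Reflecting Littlewood identity}
\label{sec:UO}

\begin{thm}
Identity \eqref{5} holds for all $n$.
\end{thm}

\begin{proof}
We apply Theorem \ref{thm:L}(a). The denominators of the weights are $1-z$ and, once each, the factors
$1-zx_i^{\pm1}x_j^{\pm1}$ with $i<j$. So properties {\bf 1} and {\bf 3} follow as in Section \ref{sec:UU}.

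Only the vertex $(1,3)$ is singular at $zx_1x_2=p_1p_3=1$. Its top edge is empty, so it contributes to the pole
only if its left edge is empty. By (i), row 1 is then empty in columns $k\geq4$, with weights $a(p_1p_k)$. Row 2
starts occupied, and by (ii) it crosses these columns with weight $1$.

Suppose that all edges of $(1,3)$ were empty. Then row 2 would end occupied, and column 2 would start empty.
The left and bottom edges of $(1,2)$ would both be empty. This is impossible, since row 1 must end occupied.
Hence $(1,3)$ has weight $(1-t)w/(1-w)$, with its bottom and right edges occupied.

Now everything in the first four rows is forced. By (ii), the vertex $(1,2)$ has weight $1$ and an empty bottom
edge, so row 2 ends occupied. The vertex $(2,3)$ is then fully occupied, with weight $a(p_2p_3)$. So row 3 ends
empty, and by (i) it has weights $a(p_3p_k)$, $k\geq4$. Row 4 starts occupied and has weight $1$ by (ii). It
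turns into the empty column 4, as it must. Both U-turns have weight $1$, and what is left is the triangle of
size $4n-4$.

Using $p_1p_3=1$ and \eqref{row}, the factors $a(w)$ multiply to
\begin{align*}
a(p_2p_3)\prod_{k\geq4}a(p_1p_k)a(p_3p_k)
&=\frac{\prod_{k\geq2}a(p_k/p_1)\prod_{k\geq4}a(p_k/p_3)}{a(p_3/p_1)}
\\
&=\bar{x}_1\bar{x}_2(x_1-t\bar{x}_1)(x_2-t\bar{x}_2)\,
\frac{h(x_1;x_2,\dots,x_{2n})\,h(x_2;x_3,\dots,x_{2n})}{a(x_2/x_1)}.
\end{align*}
Since $\bar{x}_1\bar{x}_2=z$, dividing by the normalization in \eqref{5} gives property {\bf 2}.
\end{proof}

\appendix

\section{Local relations}
\label{app:local}

The table of weights says that $\R(w)=a(w)+E$, where $E=\ket{J}\bra{U}$ and
$\ket{J}=\ket{{\bullet}{\circ}}-\ket{{\circ}{\bullet}}$. This is the usual Temperley--Lieb form of the $R$
matrix. We have $\bra{U}E=-(1+t)\bra{U}$ and $a(w)+a(\bar{w})=1+t$, which gives \eqref{fish}. The operators $E$
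and $\sigma E\sigma$ act on complementary coordinate planes, so they commute, which gives \eqref{flip}.

The partial contractions $\bra{U}_{12}\ket{J}_{23}$ and $\bra{U}_{23}\ket{J}_{12}$ are the matrices
${\rm diag}(1,t)$ and ${\rm diag}(t,1)$, whose product is $t$. Hence
\[
\bra{U}_{i,i+1}\,E_{i\pm1}E_i=t\,\bra{U}_{i,i+1},\qquad E_iE_{i\pm1}E_i=tE_i.
\]
The first relation, together with $\bra{U}^{\otimes2}E_1=\bra{U}^{\otimes2}E_3$, gives \eqref{refl}. By the
second relation and $E^2=-(1+t)E$, the two sides of \eqref{yb} differ by $E_1-E_2$ times
\[
a(vw)\big(a(v)+a(w)-1-t\big)-\big(a(v)a(w)-t\big).
\]
Both terms equal $(1-t)(1-tvw)/((1-v)(1-w))$, so the difference is zero.

\section{Orthogonality}
\label{app:orth}

We prove Lemma \ref{lem:coef} by the standard argument (cf.\ \cite{mac2}). Write
$c(x)=\prod_{\alpha>0}(1-t_{\alpha}x^{-\alpha})/(1-x^{-\alpha})$. The positive roots $\alpha$ are the
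$e_i-e_j$ with $i<j$, together with the $e_i+e_j$ and $2e_i$ in type $BC$. Here $t_{2e_i}=0$, and $t_{\alpha}=t$
otherwise. The sum in \eqref{def} is an antisymmetrization divided by the Weyl denominator, so
$H_{\mu}\in\Lambda(x)$. Moreover
\[
\frac{H_{\mu}(x)}{c(x)}=\frac{(1-t)^n}{\beta_{\mu}(1)}\sum_{\omega\in W}x^{\omega\mu}
\prod_{\alpha>0,\ \omega^{-1}\alpha<0}\frac{t_{\alpha}-x^{-\alpha}}{1-t_{\alpha}x^{-\alpha}}.
\]
Expand the right hand side in powers of the $x^{-\alpha}$, which is legitimate on the torus. Every monomial is
at most $x^{\mu}$ in the lexicographic order, and $x^{\mu}$ arises only from those $\omega$ that fix $\mu$. If
such an $\omega$ inverts a variable, it contributes $0$, because $t_{2e_i}=0$. The others contribute
\[
\prod_{i\geq0}\ \sum_{\omega\in S_{m_i(\mu)}}t^{{\rm inv}(\omega)}=\frac{\beta_{\mu}(1)}{(1-t)^n}.
\]
Hence $\langle H_{\mu}\rangle_{\mu}=1$, and $\langle H_{\mu}\rangle_{\lambda}=0$ if $\lambda$ is
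lexicographically larger than $\mu$. It also follows that $H_{\mu}$ has leading term $x^{\mu}$. So the
$H_{\mu}$ form a basis, and $H_{(0,\dots,0)}=1$.

Finally, $c(x)c(\bar{x})$ is $W$-invariant. Substituting \eqref{def} for $H_{\lambda}(\bar{x})$ therefore gives
\[
\int_{\T^n}\frac{H_{\mu}(x)H_{\lambda}(\bar{x})}{c(x)c(\bar{x})}
=\frac{(1-t)^n|W|}{\beta_{\lambda}(1)}\,\langle H_{\mu}\rangle_{\lambda}.
\]
The left hand side is symmetric in $\lambda$ and $\mu$, as one sees by replacing $x$ with $\bar{x}$. So
$\langle H_{\mu}\rangle_{\lambda}=0$ for all $\lambda\neq\mu$, and the lemma follows.

\begin{thebibliography}{99}

\bibitem{bw}
D.~Betea and M.~Wheeler,
Refined Cauchy and Littlewood identities, plane partitions and symmetry classes of alternating sign matrices,
{\it J. Combin. Theory Ser. A} 137 (2016); arXiv:1402.0229.

\bibitem{bwzj}
D.~Betea, M.~Wheeler and P.~Zinn-Justin,
Refined Cauchy/Littlewood identities and six-vertex model partition functions: II. Proofs and new conjectures,
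{\it J. Algebraic Combin.} 42 (2015); arXiv:1405.7035.

\bibitem{bp}
A.~Borodin and L.~Petrov,
Higher spin six vertex model and symmetric rational functions,
{\it Selecta Math.} 24 (2018).

\bibitem{fg}
I.~Fischer and M.~Gangl,
Two Littlewood identities for fully inhomogeneous spin Hall--Littlewood symmetric rational functions,
arXiv:2603.29836.

\bibitem{gav}
S.~Gavrilova,
Refined Littlewood identity for spin Hall--Littlewood symmetric rational functions,
arXiv:2104.09755.

\bibitem{gk}
S.~Gavrilova and S.~Korotkikh,
Reflection equations and Littlewood identities for spin Hall--Littlewood and $q$-Whittaker functions,
arXiv:2610.36644.

\bibitem{ize}
A.~G.~Izergin,
Partition function of the six-vertex model in a finite volume,
{\it Soviet Phys. Dokl.} 32 (1987).

\bibitem{kn}
A.~N.~Kirillov and M.~Noumi,
$q$-difference raising operators for Macdonald polynomials and the integrality of transition coefficients,
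{\it CRM Proc. Lecture Notes} 22 (1999).

\bibitem{kor}
V.~E.~Korepin,
Calculation of norms of Bethe wave functions,
{\it Comm. Math. Phys.} 86 (1982).

\bibitem{kup}
G.~Kuperberg,
Symmetry classes of alternating-sign matrices under one roof,
{\it Ann. of Math.} 156 (2002).

\bibitem{mac}
I.~G.~Macdonald,
{\it Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{mac2}
I.~G.~Macdonald,
Orthogonal polynomials associated with root systems,
{\it S\'em. Lothar. Combin.} 45 (2000/01), B45a.

\bibitem{pet}
L.~Petrov,
Refined Cauchy identity for spin Hall--Littlewood symmetric rational functions,
arXiv:2007.10886.

\bibitem{rai}
E.~M.~Rains,
Multivariate quadratic transformations and the interpolation kernel,
{\it SIGMA} 14 (2018), 019.

\bibitem{rw}
E.~M.~Rains and S.~O.~Warnaar,
Bounded Littlewood identities,
{\it Mem. Amer. Math. Soc.} 270 (2021); arXiv:1506.02755.

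\bibitem{tsu}
O.~Tsuchiya,
Determinant formula for the six-vertex model with reflecting end,
{\it J. Math. Phys.} 39 (1998).

\bibitem{ven2}
V.~Venkateswaran,
Vanishing integrals for Hall--Littlewood polynomials,
{\it Transform. Groups} 17 (2012); arXiv:1011.4734.

\bibitem{ven}
V.~Venkateswaran,
Symmetric and nonsymmetric Koornwinder polynomials in the $q\to0$ limit,
{\it J. Algebraic Combin.} 42 (2015), 331--364.

\bibitem{war}
S.~O.~Warnaar,
Bisymmetric functions, Macdonald polynomials and $\mathfrak{sl}_3$ basic hypergeometric series,
{\it Compos. Math.} 144 (2008).

\bibitem{wzj}
M.~Wheeler and P.~Zinn-Justin,
Refined Cauchy/Littlewood identities and six-vertex model partition functions: III. Deformed bosons,
{\it Adv. Math.} 299 (2016); arXiv:1508.02236.

\end{thebibliography}

\end{document}
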